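\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=25mm,vmargin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rank}}

\title[The Kac--Weisfeiler bound in Cartan type]{The Kac--Weisfeiler Bound and Simple Modules for Cartan-Type Lie Algebras}
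\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d(\chi)$ be half the codimension of the stabilizer of a
$p$-character $\chi$. For a standard reductive Lie algebra,
$p^{d(\chi)}$ divides the dimension of every module with
$p$-character $\chi$ and is itself such a dimension. We show that both
statements fail, for every $p\ge5$, for the simple algebras $W(n)$ with
$n\ge3$ and for all but at most seven members of the other three
Cartan families. The error is bounded: at every $\chi$, the logarithm
and the $p$-adic valuation of the dimension of each simple module
differ from $d(\chi)$ by at most a constant depending only on $n$.
For $p\ge n+2$ and a large class of characters, we classify the simple
modules by those of a reductive Lie algebra. For unbounded $n$, the
characters of height two reproduce the simple modules of every
restricted Lie algebra.
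\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is algebraically closed of characteristic $p\ge5$, and
Lie algebras and modules are finite-dimensional. For a restricted Lie
algebra $\fg$ and $\chi\in\fg^*$, let $u_\chi(\fg)$ be the reduced
enveloping algebra. Let $\fg^\chi$ be the radical of the form
$B_\chi(x,y)=\chi([x,y])$, and put
\[
 d(\chi)=\tfrac12\rk B_\chi,\qquad
 \nu(\chi)=\min\{v_p(\dim L):L\text{ a simple }u_\chi(\fg)\text{-module}\}.
\]
The Kac--Weisfeiler bound is the inequality $\nu(\chi)\ge d(\chi)$.
Call $\fg$ \emph{standard reductive} if it is the Lie algebra of the
product of a torus and a simply connected semisimple group for which
$p$ is very good. For such $\fg$, Premet proved the bound
\cite{Premet1995}, and Premet and Topley proved that a module of
dimension $p^{d(\chi)}$ always exists \cite{PremetTopley}.

Premet asks for which restricted Lie algebras these statements hold
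\cite[\S4.4, Question~1]{Premet1995}. We study the restricted simple
algebras of Cartan type in $n$ variables,
\[
 W(n),\qquad S(n)^{(1)},\qquad H(n)^{(2)}\ (n\text{ even}),\qquad
 K(n)^{(1)}\ (n\text{ odd}).
\]
For these, Ma proved that $\nu(\chi)\ge1$ whenever $\chi\ne0$, and
verified the Kac--Weisfeiler bound at one character of $W(2)$ and one
of $H(2)^{(2)}$ \cite{Ma}. The bound is false in all four families.

\begin{theorem}[Failure of the bound]\label{thm:fail}
Let $\fg$ be one of
\[
 W(n)\ (n\ge3),\qquad S(n)^{(1)}\ (n\ge4),\qquad
 H(n)^{(2)}\ (n\ge8),\qquad K(n)^{(1)}\ (n\ge9).
\]
There is $\chi\in\fg^*$ such that $u_\chi(\fg)$ has a simple module of
dimension less than $p^{d(\chi)}$. There is also $\chi'\in\fg^*$ with
$\nu(\chi')>d(\chi')$.
\end{theorem}

The rank of $B_\chi$ nevertheless determines the dimension of every
simple module up to a bounded power of $p$. Let
$\fg=\bigoplus_i\fg_i$ be the standard grading, and let
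$\fg_{(j)}=\bigoplus_{i\ge j}\fg_i$. Denote by $s=s(\chi)$ the least
integer $s\ge0$ with $\chi(\fg_{(s+1)})=0$. If $s\ge1$, then $\chi$ has
height $s+1$ in the sense of \cite{BenkartFeldvoss}.

\begin{theorem}[Dimensions at every character]\label{thm:bounded}
Let $\fg$ belong to one of the four families, let $\chi\in\fg^*$, and
put $c=2\sum_{i\le s/2p}\dim\fg_i$. Every simple $u_\chi(\fg)$-module
$L$ satisfies
\[
 d(\chi)-c\le v_p(\dim L)\le\log_p\dim L\le d(\chi)+c.
\]
The number $c$ is bounded in terms of $n$, independently of $p$ and
$\chi$.
\end{theorem}

For a large class of characters the answer is exact. Put
$q=\lfloor s/p\rfloor$, and call $\chi$ \emph{anchored} if
\[
 \chi([y,\fg_{(q+1-j)}])\ne0\qquad
 \text{for all }j<0\text{ and }y\in\fg_{(j)}\setminus\fg_{(j+1)}.
\]
Every character with $1\le s\le p-4$ is anchored. For $W(n)$, so is a
general character of each nonmaximal height at least two; see
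Lemma~\ref{lem:anchored}.

\begin{theorem}[Reductive reduction]\label{thm:class}
Let $\fg$ belong to one of the four families, let $p\ge n+2$, and let
$\chi$ be anchored. There are a standard reductive Lie algebra $\fr$,
a form $\psi\in\fr^*$, an integer $b\ge0$ and a surjection with
nilpotent kernel
\[
 u_\chi(\fg)\longrightarrow\Mat_{p^b}\bigl(u_\psi(\fr)\bigr).
\]
Thus the simple modules of $u_\chi(\fg)$ and $u_\psi(\fr)$ correspond
bijectively, with dimensions in the ratio $p^b$. In particular
$\nu(\chi)=b+d(\psi)$, and $p^{\nu(\chi)}$ is the least dimension of a
simple module.
\end{theorem}

The proof constructs $\fr$, $\psi$ and $b$. Some condition on $p$ and
$n$ is needed, as the next theorem shows.

\begin{theorem}[Height two is universal]\label{thm:universal}
Let $\fa$ be any restricted Lie algebra and let $\psi\in\fa^*$. There
are $n$, a character $\chi$ of $W(n)$ of height two, and a surjection
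with nilpotent kernel
\[
 u_\chi(W(n))\longrightarrow
 \Mat_{p^{\,d(\chi)-d(\psi)}}\bigl(u_\psi(\fa)\bigr).
\]
For each $p$, every integer occurs as $\nu(\chi)-d(\chi)$ for some
character of some $W(n)$.
\end{theorem}

Earlier work on these algebras is surveyed in \cite{BenkartFeldvoss}.
Chang classified the simple modules of $W(1)$ \cite{Chang}, and his
list gives $\nu=d$. Holmes and Zhang treated heights at most one
\cite{Holmes,HolmesZhang}. For larger heights, Skryabin and Zhang gave
conditions under which simple modules are induced from $\fg_{(0)}$
\cite{Skryabin,Zhang}; anchoring is a weaker form of Zhang's
nonsingularity. Ma and Premet showed that $u_\chi(W(2))$ has a simple
module of less than the maximal dimension exactly when $d(\chi)$ is
not maximal \cite{MaPremet}.

Shi recently answered Premet's question for all restricted Lie algebras
of dimension less than $p$, by a reduction of the same shape as
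Theorem~\ref{thm:class} \cite{Shi}. That hypothesis excludes every
algebra of Cartan type. Shi also shows that the bound fails for the
solvable algebra
\begin{equation}\label{eq:three}
 \langle h,x,z\rangle,\qquad [h,x]=x,\quad z\text{ central},\quad
 h^{[p]}=h,\quad x^{[p]}=z,\quad z^{[p]}=0.
\end{equation}
Theorem~\ref{thm:fail} is proved by finding the same mechanism inside a
coadjoint stabilizer of a simple algebra. Our method also removes the
hypothesis $\dim G<p$ from Shi's theorem on Kac's conjecture for
nonreductive groups $G$; see Corollary~\ref{cor:kac}.

The main tool is Theorem~\ref{thm:corner}. For any filtered restricted
Lie algebra and any $\chi$, it produces a matrix factor and identifies
the associated graded algebra of the corner. Its model is Premet's
theorem for nilpotent characters of reductive algebras
\cite{Premet2002}. The proof draws on the correction of $\chi$ used by
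Weisfeiler and Kac for completely solvable algebras \cite{WK}, on
Vergne's polarizations \cite{Vergne}, on the halving of depths in the
orbit method for compact $p$-adic groups \cite{Howe}, and on the Weil
representation. Deformation arguments for divisibility are due to
Premet and Skryabin \cite{PremetSkryabin}.

We do not decide the bound for $W(2)$, $S(3)^{(1)}$, or the Hamiltonian
and Contact algebras with $n\le7$. At characters that are not anchored
we obtain Theorems~\ref{thm:bounded} and~\ref{thm:corner}, but no
classification.

Sections~\ref{sec:lemmas} and~\ref{sec:corner} construct the corner.
Sections~\ref{sec:bounded} and~\ref{sec:reductive} prove
Theorems~\ref{thm:bounded} and~\ref{thm:class}.
Section~\ref{sec:fail} gives the counterexamples, and
Section~\ref{sec:universal} treats height two.

\section{Twisted enveloping algebras and matrix lemmas}\label{sec:lemmas}

\begin{definition}
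A \emph{twisted enveloping algebra} of a restricted Lie algebra $\fg$
is an associative algebra $A$ of dimension $p^{\dim\fg}$ with a linear
map $\fg\to A$, $x\mapsto\tilde x$, whose image generates $A$ and
which satisfies
\begin{equation}\label{eq:twisted}
 [\tilde x,\tilde y]=\widetilde{[x,y]}+B(x,y),\qquad
 \tilde x^{\,p}=\widetilde{x^{[p]}}+\delta(x)
\end{equation}
with scalars $B(x,y)$ and $\delta(x)$. The map is called a
\emph{section}.
\end{definition}

By Jacobson's formula, the second condition need only be checked on a
basis. The ordered monomials with exponents less than $p$ span $A$,
so they form a basis. The Jacobi identity and
$\ad(\tilde x^{\,p})=(\ad\tilde x)^p$ give
\begin{equation}\label{eq:cocycle}
 B([x,y],z)=B(x,[y,z])-B(y,[x,z]),\qquad
 B(x^{[p]},z)=B\bigl(x,(\ad x)^{p-1}z\bigr).
\end{equation}
For $\eta\in\fg^*$, the map $x\mapsto\tilde x-\eta(x)$ is another
section. It has form $B+B_\eta$ and scalars
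$\delta(x)-\eta(x)^p+\eta(x^{[p]})$. In particular, for $\mu\in\fg^*$
the section $x\mapsto x-\mu(x)$ of $u_\chi(\fg)$ has
\begin{equation}\label{eq:delta}
 B=B_\mu,\qquad \delta(x)=\chi(x)^p-\mu(x)^p+\mu(x^{[p]}).
\end{equation}

A \emph{filtration} of $\fg$ is a decreasing chain of subspaces
$\fg_{(i)}$, $i\in\mathbf Z$, equal to $\fg$ for $i\ll0$ and to $0$ for
$i\gg0$, such that
\[
 [\fg_{(i)},\fg_{(j)}]\subseteq\fg_{(i+j)},\qquad
 \fg_{(i)}^{[p]}\subseteq\fg_{(pi)}.
\]
Then $\gr\fg$ is a graded restricted Lie algebra. The \emph{order}
$o(x)$ of $x\ne0$ is the largest $i$ with $x\in\fg_{(i)}$. For $i\ge1$
put
\[
 \fv_i=\{x\in\fg_{(i)}:B(x,\fg_{(i)})=0\}.
\]
A section is \emph{admissible} if $\delta$ vanishes on every $\fv_i$.
This depends only on the restriction of the section to $\fg_{(1)}$.

\begin{lemma}[Admissible sections]\label{lem:admissible}
Every twisted enveloping algebra of a filtered $\fg$ has an admissible
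section. If $s\ge0$ and $\chi(\fg_{(s+1)})=0$, then $u_\chi(\fg)$ has an
admissible section $x\mapsto x-\mu(x)$ with $\mu=\chi$ on $\fg_{(i)}$
for all $i>s/p$.
\end{lemma}

\begin{proof}
Let $i\ge1$, and suppose that $\delta$ vanishes on $\fv_j$ for all
$j>i$. For $x,y\in\fv_i$, the section carries each iterated bracket of
$x$ and $y$ to the same bracket of $\tilde x$ and $\tilde y$. By
Jacobson's formula, $\delta^{1/p}$ is therefore linear on $\fv_i$. It
vanishes on $\fv_i\cap\fg_{(i+1)}\subseteq\fv_{i+1}$, so it extends to
some $\eta\in\fg^*$ with $\eta(\fg_{(i+1)})=0$.

Subtract $\eta$ from the section. Since $2i\ge i+1$ and $pi\ge i+1$,
the form $B$ on $\fg_{(i)}$ is unchanged, and $\delta$ changes there by
$-\eta^p$. Now $\delta$ vanishes on $\fv_j$ for all $j\ge i$.
Descending induction proves the first assertion.

For the second, start from $\mu=\chi$. Then
$\delta(x)=\chi(x^{[p]})$ vanishes on $\fg_{(i)}$ when $pi>s$, so no
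change is needed at those stages.
\end{proof}

\begin{lemma}[Paired bases]\label{lem:basis}
A filtered vector space with an alternating form $B$ has a basis
$(x_a)$ with the following properties. Every term of the filtration is
spanned by basis vectors. Some indices are grouped into disjoint pairs
$\{a,a'\}$ with $B(x_a,x_{a'})=\pm1$, and all other values
$B(x_a,x_b)$ are zero.
\end{lemma}

\begin{proof}
Assume $B\ne0$. Choose $x,y$ with $B(x,y)=1$ and $o(x)+o(y)$ maximal.
Every $z$ can be written as
\[
 z=B(z,y)x-B(z,x)y+z',\qquad z'\in\{x,y\}^\perp.
\]
By maximality, $B(z,y)\ne0$ implies $o(x)\ge o(z)$, and $B(z,x)\ne0$
implies $o(y)\ge o(z)$. Hence $kx\oplus ky\oplus\{x,y\}^\perp$ is a
direct sum of filtered spaces. Apply induction to the last summand.
\end{proof}

\begin{lemma}[Graded Weyl factor]\label{lem:weyl}
Let $\mathcal W$ be a subspace of a graded algebra with a homogeneous
basis $P_1,R_1,\dots,P_m,R_m$. Suppose that $[P_i,R_i]=1$, that all
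other pairs commute, and that the $p$th powers of the basis vectors
are scalars.
\begin{enumerate}
\item $\mathcal W$ generates an algebra $M\cong\Mat_{p^m}(k)$ with
homogeneous matrix units.
\item There is a degree-preserving Lie homomorphism
$Q:\mathfrak{sp}(\mathcal W)\to M$ with $[Q(\sigma),y]=\sigma(y)$ for
$y\in\mathcal W$.
\item $Q(\sigma)^p-Q(\sigma^p)$ is a scalar. It is zero if all
$P_i^p$ and $R_i^p$ are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to treat one pair $P,R$. A basis vector with
nonzero $p$th power has degree zero, so we may subtract scalars and
assume $P^p=R^p=0$. These relations present
$\operatorname{End}(k[T]/(T^p))$, with $P=d/dT$ and $R=T$. The elements
$R^i\bigl(1-(RP)^{p-1}\bigr)P^j/j!$ are homogeneous matrix units.

The span of the squares $y^2$, $y\in\mathcal W$, is a graded Lie
subalgebra of dimension at most $m(2m+1)$. The map $\ad$ carries it
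onto $\mathfrak{sp}(\mathcal W)$, and so is bijective. Let $Q$ be its
inverse.

The element $Q(\sigma)^p-Q(\sigma^p)$ is central in $M$, and it is
$p$-semilinear in $\sigma$. If the basis vectors have zero $p$th
powers, then so does every $y\in\mathcal W$, by Jacobson's formula. In
that case the element vanishes for $\sigma=\ad y^2$, because
$\sigma^2=0$ and $y^{2p}=0$. These $\sigma$ span
$\mathfrak{sp}(\mathcal W)$.
\end{proof}

\begin{lemma}[Lifting matrix units]\label{lem:lift}
Let $A$ have a finite decreasing multiplicative filtration $F^\omega$,
$\omega\in\frac12\mathbf Z$, with $1\in F^0$. Suppose that $\gr A$
contains a unital copy $M$ of $\Mat_N(k)$ with homogeneous matrix
units. Then $A\cong\Mat_N(C)$ for a filtered algebra $C$ such that
$\gr C$ is isomorphic to the centralizer of $M$ in $\gr A$.
\end{lemma}

\begin{proof}
Let $\bar E_{ij}$ be the matrix units, and let $\omega_i$ be the degree
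of $\bar E_{i1}$. The ideal $F^{>0}$ of $F^0$ is nilpotent, so the
$\bar E_{ii}$ lift to orthogonal idempotents $e_i\in F^0$ with sum $1$.
Lift $\bar E_{i1}$ and $\bar E_{1i}$ to $a_i\in e_iF^{\omega_i}e_1$ and
$b_i\in e_1F^{-\omega_i}e_i$.

The product $b_ia_i$ is congruent to $e_1$ modulo $F^{>0}$, so it is a
unit of $e_1F^0e_1$. After multiplying $b_i$ by its inverse we have
$b_ia_i=e_1$. Then $e_i-a_ib_i$ is an idempotent in $F^{>0}$, hence
zero. Thus the $a_ib_j$ are matrix units, and $A\cong\Mat_N(C)$ with
$C=e_1Ae_1$. Finally $\gr C=\bar E_{11}(\gr A)\bar E_{11}$, and
multiplication by $\bar E_{11}$ identifies the centralizer of $M$ with
this corner.
\end{proof}

\section{The corner of a filtered Lie algebra}\label{sec:corner}

Let $\fg$ be filtered, and let $A$ be a twisted enveloping algebra with
an admissible section. For integers $i$ and $e\ge0$ put
\[
 R_i^e=\{x\in\fg_{(i)}:B(x,\fg_{(e+1-i)})=0\}.
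\]
The identities \eqref{eq:cocycle} give
\begin{equation}\label{eq:R}
 [R_i^e,R_j^f]\subseteq R_{i+j}^{\max(e,f)},\qquad
 (R_i^e)^{[p]}\subseteq R_{pi}^e.
\end{equation}
Let $\fl_i$ be the image of $R_i^0$ in $\fg_{(i)}/\fg_{(i+1)}$. By
\eqref{eq:R}, $\fl=\bigoplus_i\fl_i$ is a restricted subalgebra of
$\gr\fg$, and $\fs=R_0^0$ is a restricted subalgebra of $\fg$. We have
$\fs\cap\fg_{(1)}=\fv_1$ and $\fl_0=\fs/\fv_1$. The form $B$ induces a
form $B_0$ on $\fl_0$.

\begin{theorem}[The graded corner]\label{thm:corner}
The codimension of $\fl$ is an even number $2m$, and
\[
 A\cong\Mat_{p^m}(C),
\]
where $C$ is filtered and $\gr C$ is a twisted enveloping algebra of
$\fl$ with a degree-preserving section. Moreover:
\begin{enumerate}
\item $0\le\frac12\rk B-m\le\dim\fl_{\le0}$, and every simple
$C$-module has dimension at most $p^{\dim\fl_{\le0}}$.
\item If $\fl_{<0}=0$, then $\rk B=2m+\rk B_0$, and $C$ has a nilpotent
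ideal whose quotient $A_0$ is a twisted enveloping algebra of $\fl_0$
with form $B_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Weights.} Choose a basis of $\fg$ as in Lemma~\ref{lem:basis},
and write $o_a=o(x_a)$. Put $\epsilon_a=\max(o_a+o_{a'},0)$ if $a$ is
paired, and $\epsilon_a=0$ otherwise. Define
\[
 \omega_a=o_a-\tfrac12\epsilon_a,\qquad \Sigma=\{a:\epsilon_a>0\}.
\]
The set $\Sigma$ is a union of pairs; let $m$ be their number.

The space $R_i^e$ is spanned by the $x_c$ for which $o_c\ge i$ and
either $c$ is unpaired or $o_{c'}\le e-i$. Hence
$x_a\in R_{o_a}^{\epsilon_a}$. It also follows that the symbols
$\bar x_a$ with $a\notin\Sigma$ form a basis of $\fl$, so $\fl$ has
codimension $2m$. We claim that
\begin{equation}\label{eq:weight}
 x_c\in R_i^e\ \Longrightarrow\ \omega_c\ge i-\tfrac e2,
 \quad\text{with equality only if }o_c=i\text{ and }\epsilon_c=e.
\end{equation}
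For $c\in\Sigma$ this follows from $\omega_c=\frac12(o_c-o_{c'})$. For
$c\notin\Sigma$ it follows from $\omega_c=o_c$ and $e\ge0$.

By \eqref{eq:R} and \eqref{eq:weight}, every $x_c$ occurring in
$[x_a,x_b]$ satisfies
\begin{equation}\label{eq:w1}
 \omega_c\ge\omega_a+\omega_b+\tfrac12\min(\epsilon_a,\epsilon_b),
\end{equation}
with equality only if $o_c=o_a+o_b$ and
$\epsilon_c=\max(\epsilon_a,\epsilon_b)$. Every $x_c$ occurring in
$x_a^{[p]}$ satisfies
\begin{equation}\label{eq:w2}
 \omega_c\ge p\,\omega_a+\tfrac{p-1}2\epsilon_a,
\end{equation}
with equality only if $o_c=po_a$ and $\epsilon_c=\epsilon_a$.

\emph{The filtration of $A$.} Give $\tilde x_a$ weight $\omega_a$ and
the scalars weight zero. If $B(x_a,x_b)\ne0$, then $b=a'$ and
$\omega_a+\omega_b\le0$. If $\omega_a>0$, then $o_a\ge1$, and
$o_{a'}<o_a$ when $a$ is paired. In that case $x_a\in\fv_{o_a}$, so
$\delta(x_a)=0$ by admissibility.

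Together with \eqref{eq:w1} and \eqref{eq:w2}, this shows that
straightening a product by the relations \eqref{eq:twisted} never
lowers its weight. Let $F^\omega$ be the span of the ordered basis
monomials of weight at least $\omega$. Then $F$ is a finite
multiplicative filtration, and $\gr A$ is generated by the symbols
$y_a$ of the $\tilde x_a$.

\emph{The matrix factor.} For $a,b\in\Sigma$, the inequalities give
\[
 [y_a,y_b]=B(x_a,x_b),\qquad
 y_a^p=\begin{cases}\delta(x_a),&\omega_a=0,\\0,&\omega_a\ne0.\end{cases}
\]
Lemma~\ref{lem:weyl} applies to the span $\mathcal W$ of these
elements and gives $M\cong\Mat_{p^m}(k)$. By Lemma~\ref{lem:lift},
$A\cong\Mat_{p^m}(C)$, where $\gr C$ is the centralizer $Z$ of $M$.

\emph{The centralizer.} Define a linear map $y:\fl\to\gr A$ by
$y(\bar x_a)=y_a$. For $a,b\notin\Sigma$, the equality cases of
\eqref{eq:w1} and \eqref{eq:w2} give
\begin{equation}\label{eq:grrel}
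 [y_a,y_b]=y([\bar x_a,\bar x_b])+\beta_{ab},\qquad
 y_a^p=y(\bar x_a^{[p]})+\delta_a,\qquad
 [y_a,\mathcal W]\subseteq\mathcal W.
\end{equation}
Here $\beta_{ab}=B(x_a,x_b)$ if $o_a+o_b=0$, and $\delta_a=\delta(x_a)$
if $o_a=0$; the other scalars are zero.

Thus $\sigma(x)=\ad y(x)|_{\mathcal W}$ defines a restricted
homomorphism $\sigma:\fl\to\mathfrak{sp}(\mathcal W)$. Put
\[
 \zeta(x)=y(x)-Q(\sigma(x))\in Z.
\]
The two summands of $y=\zeta+Q\sigma$ commute. By
Lemma~\ref{lem:weyl}, $\zeta$ therefore satisfies the first two
relations of \eqref{eq:grrel}, with the same $\beta_{ab}$ and with each
$\delta_a$ changed by a scalar. The algebra $\gr A=M\otimes Z$ is
generated by $M$ and $\zeta(\fl)$. Hence $\zeta(\fl)$ generates $Z$,
and $\dim Z=p^{\dim\fl}$. So $Z$ is a twisted enveloping algebra of
$\fl$.

\emph{The remaining assertions.} There are $\frac12\rk B-m$ pairs
outside $\Sigma$, and each contains an index of order at most zero.
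This gives the inequalities in (1).

Lift the $\zeta(\bar x_a)$ to $C$. The ordered monomials in the lifts
form a basis, and we may place the factors of positive degree on the
right. The space $F^{>0}C$ is closed under products and nilpotent, so
it kills a nonzero vector of any simple module. That module is then
spanned by $p^{\dim\fl_{\le0}}$ vectors.

If $\fl_{<0}=0$, then both members of each pair outside $\Sigma$ have
order zero, so these pairs account for $\rk B_0$. Also $C=F^0C$, and
we take $A_0=C/F^{>0}C$, which is generated by $\zeta(\fl_0)$.
\end{proof}

\begin{corollary}[The uncorrected case]\label{cor:plain}
Suppose that $\chi(x^{[p]})=0$ for all $x\in\fg_{(1)}$. Then the
section $x\mapsto x-\chi(x)$ of $u_\chi(\fg)$ is admissible. If
$\fl_{<0}=0$, then $m=d(\chi)-d(\chi|_{\fs})$ and
\[
 A_0\cong u_\chi(\fs)\big/\bigl(x-\chi(x):x\in\fv_1\bigr),
\]
where the ideal on the right is nilpotent.
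\end{corollary}

\begin{proof}
By \eqref{eq:delta}, $\delta$ vanishes on $\fg_{(1)}$. If $a\in\Sigma$
and $\omega_a=0$, then $x_a\in\fg_{(1)}$. Hence $y_a^p=0$ for all
$a\in\Sigma$, and by Lemma~\ref{lem:weyl}(3) the scalars $\delta_a$ are
unchanged on passing to $\zeta$.

Sending $x-\chi(x)$ to $\zeta(x+\fv_1)$ therefore defines a surjection
$u_\chi(\fs)\to A_0$. By dimension, its kernel is the displayed ideal.
The elements $x-\chi(x)$ with $x\in\fv_1$ span an $\ad\fs$-stable
space and generate a copy of the nilpotent augmentation ideal of
$u_0(\fv_1)$. So the kernel is nilpotent. The formula for $m$ is
Theorem~\ref{thm:corner}(2).
\end{proof}

\section{Dimensions at an arbitrary character}\label{sec:bounded}

We fix notation for the four families; see \cite{StradeFarnsteiner}.
Polynomials are taken modulo the $p$th powers of the variables. The
algebra $W(n)$ consists of all derivations, and $S(n)^{(1)}$ is spanned
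by the fields $D_{ij}(f)=\partial_j(f)\partial_i-\partial_i(f)\partial_j$.
In variables $u_i,v_i$ put
\[
 \{f,g\}=\sum_i(\partial_{u_i}f\,\partial_{v_i}g
 -\partial_{v_i}f\,\partial_{u_i}g).
\]
The algebra $H(n)^{(2)}$ is spanned by the monomials other than the top
one, modulo constants, with this bracket. For $K(n)^{(1)}$ one adds a
variable $t$ of degree two and uses
\[
 [f,g]=\{f,g\}+(2f-Ef)\,\partial_tg-(2g-Eg)\,\partial_tf,
\]
where $E$ is the Euler operator in the $u_i,v_i$. The top monomial is
omitted when $p\mid n+3$. In these two families, $\fg_i$ consists of
the polynomials of degree $i+2$.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Use the standard filtration and the form $\mu$ of
Lemma~\ref{lem:admissible}. Put $j=\lfloor s/2p\rfloor+1$, so that
$\fg_{(j)}$ has codimension $c/2$. Since $2j>s/p$, the form
$B_\mu-B_\chi$ vanishes on $\fg_{(j)}\times\fg_{(j)}$. Its rank is
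therefore at most $c$, and
\[
 |d(\mu)-d(\chi)|\le c/2.
\]
Also $\dim\fl_{\le0}\le c/2$. Theorem~\ref{thm:corner} gives
$\dim L=p^m\ell$, with
\[
 d(\mu)-c/2\le m\le d(\mu),\qquad 1\le\ell\le p^{c/2}.
\]
The stated inequalities follow.

The top degree of $\fg$ is less than $(n+1)p$, so only degrees
$i<(n+1)/2$ contribute to $c$. Each $\dim\fg_i$ is at most $n$ times
the number of monomials of degree at most $i+2$ in $n$ variables.
Hence $c$ is bounded in terms of $n$.
\end{proof}

\section{Reduction to a reductive Lie algebra}\label{sec:reductive}

\subsection{Anchored characters}

\begin{lemma}[Anchoring]\label{lem:anchored}
Let $\fg$ belong to one of the four families.
\begin{enumerate}
\item If $\chi$ is anchored and $\mu$ is as in
Lemma~\ref{lem:admissible}, then $\fl_{<0}=0$.
\item If $1\le s(\chi)\le p-4$, then $\chi$ is anchored.
\item If $\fg=W(n)$, $s\ge1$ and $\fg_{s+1}\ne0$, then the anchored
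characters contain a dense open subset of the annihilator of
$\fg_{(s+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j<0$ and $y\in R_j^0$. Then $\mu$ vanishes on
$[y,\fg_{(q+1-j)}]$. This space lies in $\fg_{(q+1)}$, where
$\mu=\chi$. If $\chi$ is anchored, then $y\in\fg_{(j+1)}$, which
proves (1).

For $s\ge1$ we have $s\ge q+1$. So $\chi$ is anchored as soon as
$\chi([y,\fg_{s-j}])\ne0$ for all $j<0$ and $0\ne y\in\fg_j$.

For (2) we show that $[y,\fg_{s-j}]=\fg_s$. In the first three
families, $\fg_s$ is spanned by elements $f\partial_i$, $D_{il}(f)$ or
$f$ with $\deg f\le p-2$. The operator $\ad y$ acts on $f$ by a nonzero
derivation $\partial$ with constant coefficients, and $f$ lies in the
image of $\partial$. In the Contact family, $\ad1=2\partial_t$, and
$\ad y=\partial+y\partial_t$ for linear $y$. The same argument applies,
with induction on the degree in $t$.

In (3), $\dim[y,\fg_{s+1}]\ge n$ for every $0\ne y\in\fg_{-1}$, and the
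lines $ky$ form a projective space of dimension $n-1$. The forms that
vanish on some $[y,\fg_{s+1}]$ thus make up a proper closed subset of
$\fg_s^*$.
\end{proof}

\subsection{Linear Lie algebras of small degree}

We use two published results. By Strade \cite{Strade}, a semisimple Lie
algebra with a faithful module of dimension at most $p-1$ is either a
direct sum of classical simple algebras or $W(1)$; in the second case
the dimension is $p-1$. By van der Kallen \cite{vdK}, the Lie algebra
of a simply connected semisimple group has $H^2(-,k)=0$ when $p\ge5$.

\begin{lemma}[Semisimple natural module]\label{lem:semisimple}
Let $\fr\subseteq\mathfrak{gl}(E)$ be restricted, where $E$ is a direct
sum of simple $\fr$-modules $E_j$ of dimension less than $p$. Suppose
that the image of $\fr$ in $\mathfrak{gl}(E_j)/k$ is never $W(1)$;
this holds if all $\dim E_j\le p-2$. Then $\fr$ is standard reductive.
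Every twisted enveloping algebra of $\fr$ has a section with $B=0$,
and so is isomorphic to some $u_\psi(\fr)$.
\end{lemma}

\begin{proof}
Identify $\mathfrak{gl}(E_j)/k$ with $\mathfrak{sl}(E_j)$, and let
$\fr_j$ be the image of $\fr$. An abelian ideal of $\fr_j$ has a common
eigenvector. Since $\dim E_j<p$, the trace argument in Lie's theorem
shows that the corresponding weight space is a submodule. The ideal
thus consists of scalars of trace zero, and so vanishes.

By Strade's theorem, $\fr_j$ is a direct sum of classical simple
algebras. They have dimension less than $(p-1)^2$, so $p$ is very good
for each of them.

Let $\ft$ be the torus of elements of $\fr$ that act by a scalar on
every $E_j$. Then $\fr/\ft$ is a subdirect product of simple algebras,
hence a direct sum of some of them. It follows that
$\fr=\ft\oplus[\fr,\fr]$. The second summand consists of the elements
of trace zero on every $E_j$, so it is restricted. Thus $\fr$ is
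standard reductive.

In a twisted enveloping algebra, \eqref{eq:cocycle} gives
$B(\ft,\fr)=0$, because $\ft$ is central and spanned by toral elements.
On $[\fr,\fr]$ the cocycle $B$ is a coboundary. After a change of
section $B=0$, and then $\psi=\delta^{1/p}$ is linear.
\end{proof}

For a restricted $\fa\subseteq\mathfrak{gl}(E)$, a composition series
of $E$ defines a filtration: $\fa_{(i)}$ consists of the elements that
move the series down by at least $i$ steps. Then $\fa=\fa_{(0)}$, and
$\fa/\fa_{(1)}$ acts faithfully on the semisimple module $\gr E$.

\begin{proposition}[The reductive endpoint]\label{prop:endpoint}
Let $\fa\subseteq\mathfrak{gl}(E)$ be restricted, with $\dim E\le p-2$.
Every twisted enveloping algebra $A$ of $\fa$ has a surjection with
nilpotent kernel onto some $\Mat_{p^b}(u_\psi(\fr))$, with $\fr$
standard reductive.
\end{proposition}

\begin{proof}
If $\fa_{(1)}=0$, apply Lemma~\ref{lem:semisimple} to $\gr E$.
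Otherwise choose an admissible section. There are no negative degrees,
so Theorem~\ref{thm:corner}(2) gives a surjection
$A\to\Mat_{p^m}(A_0)$ with nilpotent kernel. Here $A_0$ is a twisted
enveloping algebra of
\[
 \fl_0\subseteq\fa/\fa_{(1)}\subseteq\mathfrak{gl}(\gr E).
\]
Since $\dim\fl_0<\dim\fa$, induction applies to $A_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Lemma~\ref{lem:anchored}(1) and Theorem~\ref{thm:corner}(2),
$u_\chi(\fg)$ maps onto $\Mat_{p^m}(A_0)$ with nilpotent kernel. The
algebra $A_0$ is a twisted enveloping algebra of
$\fl_0\subseteq\fg_0\subseteq\mathfrak{gl}(\fg_{-1})$, and
$\dim\fg_{-1}\le n\le p-2$. Apply Proposition~\ref{prop:endpoint}. The
last assertion follows from the theorems of Premet and Premet--Topley
for $\fr$.
\end{proof}

\subsection{Kac's conjecture}

Kac conjectured the bound for the Lie algebras of all algebraic groups.
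Shi proves it for connected $G\subseteq\operatorname{GL}(E)$ with
$\dim E\le p$ and $\dim G<p$, and refutes it for $\dim E=p+1$
\cite{Shi}. The next result covers every connected nonreductive $G$
with $\dim E\le p$.

\begin{corollary}\label{cor:kac}
Let $\fa\subseteq\mathfrak{gl}(E)$ be restricted, with $\dim E\le p$.
If $\dim E=p$, assume that $E$ is not simple. Then, for every
$\chi\in\fa^*$, the number $p^{d(\chi)}$ divides the dimension of every
$u_\chi(\fa)$-module and equals the dimension of one of them.
\end{corollary}

\begin{proof}
Filter $\fa$ by a composition series and put $\fn=\fa_{(1)}$. Nilpotent
endomorphisms of $E$ have zero $p$th power, so
Corollary~\ref{cor:plain} applies. It matches the simple modules of
$u_\chi(\fa)$ and $u_\chi(\fs)$, with dimensions in the ratio
$p^{d(\chi)-d(\chi|_{\fs})}$. By induction we may assume $\fs=\fa$,
that is, $\chi([\fa,\fn])=0$. Then $A_0$ is a twisted enveloping
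algebra of $\fr=\fa/\fn$.

Suppose that $\fr$ acts as $W(1)$, modulo scalars, on a composition
factor. That factor has dimension $p-1$, and any other has dimension
one. Taking traces shows that $\fr$ is the direct sum of $W(1)$ and a
torus. The module $\fn$ is zero or simple of dimension $p-1$, so
$\chi(\fn)=0$. The assertion now follows from Chang's list, in which
every simple module at a character $\psi\ne0$ of $W(1)$ has dimension
$p^{d(\psi)}$.

Otherwise Lemma~\ref{lem:semisimple} gives $\psi_0\in\fr^*$ such that
$\eta=\chi-\psi_0$ vanishes on $[\fa,\fa]$. The section
$x\mapsto x-\eta(x)$ identifies $A_0$ with $u_\psi(\fr)$, where
\[
 \psi(x)^p=\psi_0(x)^p+\eta(x^{[p]})\qquad(x\in\fa)
\]
by \eqref{eq:delta}. The algebra $[\fr,\fr]$ is spanned by nilpotent
elements, and their lifts $x\in\fa$ satisfy $x^{[p]}=0$. Hence
$\psi=\psi_0$ on $[\fr,\fr]$, and $d(\psi)=d(\psi_0)=d(\chi)$. Apply
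the reductive case.
\end{proof}

\section{Failure of the bound}\label{sec:fail}

\subsection{A criterion}

\begin{proposition}\label{prop:criterion}
Let $\fg=\bigoplus_i\fg_i$ be a graded restricted Lie algebra, and let
$\mu\in\fg^*$ be supported on $\fg_p$. Suppose that $\fg^\mu$ has no
nonzero element of negative degree, and that there are
$h\in\fg^\mu\cap\fg_0$ and $x\in\fg^\mu\cap\fg_1$ with
\[
 [h,x]=x,\qquad \mu(x^{[p]})\ne0.
\]
Then some $u_\chi(\fg)$ has a simple module of dimension less than
$p^{d(\chi)}$. Moreover $\nu(\mu)>d(\mu)$.
\end{proposition}

\begin{proof}
Let $\eta$ be supported on $\fg_1$, with $\eta(x)\ne0$. We first show
that
\begin{equation}\label{eq:jump}
 d(\mu+\eta)>d(\mu).
\end{equation}
The grading automorphisms and rescaling show that $d(\mu+\tau\eta)$ is
independent of $\tau\in k^\times$. Let $U$ be a complement of $\fg^\mu$.
On $U\oplus kh\oplus kx$, the Pfaffian of $B_\mu+\tau B_\eta$ is
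\[
 \tau\,\eta(x)\operatorname{Pf}(B_\mu|_U)+O(\tau^2).
\]
This is a nonzero polynomial in $\tau$, which proves \eqref{eq:jump}.

Put $\mathfrak p=\fg^\mu+\bigoplus_{i>p/2}\fg_i$. It is a restricted
subalgebra because $\fg^\mu\subseteq\fg_{(0)}$, and
$\mu([\mathfrak p,\mathfrak p])=0$. The form $B_\mu$ pairs degree $i$
with degree $p-i$, and $p$ is odd, so $\mathfrak p$ has codimension
$d(\mu)$. The one-dimensional $\mathfrak p$-module $k_\mu$ has
$p$-character $\mu+\eta$, where
\[
 \eta(y)^p=-\mu(y^{[p]})\qquad(y\in\mathfrak p).
\]
This $\eta$ is supported in degree one, and $\eta(x)\ne0$. Extend it to
a form supported on $\fg_1$, and put $\chi=\mu+\eta$. The module
$u_\chi(\fg)\otimes_{u_\chi(\mathfrak p)}k_\mu$ has dimension
$p^{d(\mu)}$, which is less than $p^{d(\chi)}$ by \eqref{eq:jump}.

Now consider $u_\mu(\fg)$. By Lemma~\ref{lem:admissible}, it has an
admissible section given by $\mu'=\mu+\eta'$, with $\eta'$ supported on
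$\fg_1$. Since $x\in\fv_1$, formula \eqref{eq:delta} gives
$\eta'(x)^p=\mu(x^{[p]})\ne0$.

Pairing $R_j^0$ with $\fg_{p-j}$ shows that $\fl\subseteq\fg^\mu$, so
$\fl_{<0}=0$. The form $\mu'$ is supported in degrees congruent to $1$
modulo $p-1$. Hence $\fs$ is graded modulo $p-1$, and $\fl_0$ is
represented by elements of degree $0$ modulo $p-1$. It follows that
$B_0=0$. Theorem~\ref{thm:corner}(2) and \eqref{eq:jump} give
$\nu(\mu)\ge m=d(\mu')>d(\mu)$.
\end{proof}

For the rest of this section, fix $\lambda\in k\setminus\mathbf F_p$
and put $\kappa=(p+1)/2$. Then $3\le\kappa\le p-2$.

\subsection{The Witt--Jacobson and Special algebras}

Let $n\ge3$. Name the variables $u,v,w,z_1,\dots,z_{n-3}$, and grade
$W(n)$ by
\[
 \deg v=\deg w=1,\qquad \deg u=\deg z_i=2.
\]
Put
\[
 X_v=(u-v^2)\partial_v,\quad X_w=(u-w^2)\partial_w,\quad
 x=X_v+\lambda X_w,\quad h=2u\partial_u+v\partial_v+w\partial_w.
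\]
Then $x$ has degree one and $[h,x]=x$.

Before truncation, put $r=\sqrt u$ and $\theta=(v-r)/(v+r)$. Then
$X_v\theta=-2r\theta$, so $X_v^p=u^{\kappa-1}X_v$. The same holds for
$X_w$, and the two fields commute. Hence
\begin{equation}\label{eq:xp}
 x^{[p]}=u^{\kappa-1}(X_v+\lambda^pX_w).
\end{equation}

Let $\mathcal R=k[u,v,w]/(u^p,v^p,w^p)$. Define linear forms supported
on $\mathcal R_{p+1}$ by
\[
 \Phi(u^lv^iw^j)=i-1,\qquad \Phi'(u^lv^iw^j)=j-1
 \qquad(i,j\text{ even}),
\]
and let both vanish when $i$ and $j$ are odd.

\begin{lemma}\label{lem:theta}
There is a linear form $\Theta$ supported on $\mathcal R_{p+2}$ such
that $\Theta(xf)=\lambda\bigl(\Phi(f)-\Phi'(f)\bigr)$ for all
$f\in\mathcal R_{p+1}$.
\end{lemma}

\begin{proof}
We must show that $\Phi(f)=\Phi'(f)$ when $xf=0$. Since $p+2<2p$, the
equation $xf=0$ also holds in $k(u)[v,w]/(v^p,w^p)$. There $x^pf=0$,
so \eqref{eq:xp} and $\lambda^p\ne\lambda$ give $X_vf=X_wf=0$. The
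elements $u-v^2$ and $u-w^2$ are units in this ring. Hence
$f\in ku^\kappa$, and $\Phi(u^\kappa)=\Phi'(u^\kappa)=-1$.
\end{proof}

For $Y\in W(n)$ define
\[
 \mu(Y)=\lambda\Phi(Yv)-\Phi'(Yw)+\Theta(Yu),
\]
where all $z_i$ are first set to zero. This form is supported in
degree $p$.

\begin{proposition}\label{prop:W}
The data $\mu,h,x$ satisfy the hypotheses of
Proposition~\ref{prop:criterion} in $W(n)$.
\end{proposition}

\begin{proof}
By \eqref{eq:xp}, $\mu(x^{[p]})=2(\lambda^p-\lambda)\ne0$. The field
$h$ acts by $p=0$ on the monomials in the support of $\mu$, so it
stabilizes $\mu$.

\emph{The field $x$ stabilizes $\mu$.} If a monomial field $Y$ involves
some $z_i$ or $\partial_{z_i}$, then $\mu([x,Y])=0$. For
$f=u^lv^iw^j$ of degree $p$,
\[
 [x,f\partial_v]=\Bigl(iu^{l+1}v^{i-1}w^j-(i-2)u^lv^{i+1}w^j
 +\lambda j\bigl(u^{l+1}v^iw^{j-1}-u^lv^iw^{j+1}\bigr)\Bigr)\partial_v.
\]
Exactly one of $i,j$ is odd, and that exponent is at most $p-2$. If $i$
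is odd, $\Phi$ takes the value $i(i-2)-(i-2)i=0$ on the coefficient. If
$j$ is odd, it takes the value $\lambda j\bigl((i-1)-(i-1)\bigr)=0$.
The fields $f\partial_w$ are treated in the same way with $\Phi'$.
Finally,
\[
 [x,f\partial_u]=(xf)\partial_u-f\partial_v-\lambda f\partial_w,
\]
and $\mu$ vanishes on this by Lemma~\ref{lem:theta}.

\emph{Negative degrees.} Let $Y$ be homogeneous of degree $-2$ or $-1$,
and suppose that $Y$ stabilizes $\mu$. For $Y'\in\Der\mathcal R$ we have
\[
 \mu([Y,z_iY'])=\mu\bigl((Yz_i)Y'\bigr).
\]
Here $Yz_i$ is a constant or a linear form in $v,w$. The choices
$Y'=u^\kappa\partial_v$, $u^{\kappa-1}v\partial_v$ and
$u^{\kappa-1}w\partial_w$ show that $Yz_i=0$. In degree $-2$ this
leaves multiples of $\partial_u$, and
\[
 \mu([\partial_u,u^{\kappa+1}\partial_v])=-\lambda(\kappa+1)\ne0.
\]

In degree $-1$, write
$Y=a\partial_v+b\partial_w+(\alpha v+\beta w)\partial_u$. The field
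$D=\beta\partial_v-\alpha\partial_w$ commutes with $Y$, so
$\mu\bigl((Yf)D\bigr)=0$ for all $f\in\mathcal R$. Take
$f=u^{\kappa-j}vw^{2j}$ with $j=0,1,2$, and put $\tau=2j-1$. Then
$\kappa-j=-\tau/2$ in $k$, and the equation reads
\[
 a(\alpha\tau-\lambda\beta)
 -\tfrac12\alpha\tau(\lambda\beta+\alpha\tau)=0.
\]
This polynomial of degree at most two in $\tau$ has three roots, so
$\alpha=0$. The choice $f=u^{\kappa-j}wv^{2j}$ gives a polynomial with
leading coefficient $-\frac12\lambda\beta^2$, so $\beta=0$. Pairing $Y$
with $u^\kappa v\partial_v$ and $u^\kappa w\partial_w$ now gives
$a=b=0$.
\end{proof}

\begin{proposition}\label{prop:S}
For $n\ge4$, the restriction of $\mu$ to $S(n)^{(1)}$ satisfies the
hypotheses of Proposition~\ref{prop:criterion}.
\end{proposition}

\begin{proof}
Let $\mathfrak z$ be spanned by the fields $g\partial_{z_i}$ with $g$
in the ideal $(z_1,\dots,z_{n-3})$. The definition of $\mu$ gives
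$\mu([\mathfrak z,W(n)])=0$. For $y\in\{u,v,w\}$ and $f\in\mathcal R$,
\[
 f\partial_y\equiv D_{y,z_1}(z_1f),\qquad
 z_if\partial_y\equiv D_{y,z_i}(\tfrac12z_i^2f)\pmod{\mathfrak z}.
\]
So each field paired with $Y$ in the preceding proof may be replaced by
an element of $S(n)^{(1)}$. The stabilizer therefore has no nonzero
element of negative degree.

The same replacement sends $h$ and $x$ to
\[
 h'=h-4z_1\partial_{z_1},\qquad
 x'=x+2(v+\lambda w)z_1\partial_{z_1}.
\]
These stabilize $\mu$, and $[h',x']=x'$. The fields $x'$ and $x$ agree
on $\mathcal R$, so $\mu(x'^{[p]})=\mu(x^{[p]})\ne0$.
\end{proof}

\subsection{The Hamiltonian and Contact algebras}

Let $\fg$ be $H(n)^{(2)}$ or $K(n)^{(1)}$ with $n\ge8$, in its standard
grading. Write $a=u_3$ and $b=u_4$, and put
\[
 X_i=\tfrac12(au_i^2-bv_i^2)\quad(i=1,2),\qquad
 x=X_1+\lambda X_2,\qquad h=-av_3-bv_4.
\]
Then $x\in\fg_1$, $h\in\fg_0$ and $[h,x]=x$. Let $\mu_i(f)$ be the
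coefficient of $a^\kappa b^{\kappa-1}u_i^2$ in $f$ minus the
coefficient of $a^{\kappa-1}b^\kappa v_i^2$. The form
$\mu=\lambda\mu_1-\mu_2$ is supported on $\fg_p$.

\begin{proposition}\label{prop:HK}
The data $\mu,h,x$ satisfy the hypotheses of
Proposition~\ref{prop:criterion}.
\end{proposition}

\begin{proof}
\emph{The $p$th power.} Grade $\fg$ by the exponent of $u_i$ minus that
of $v_i$. The degrees $\pm2p$ do not occur, so
$(au_i^2)^{[p]}=(bv_i^2)^{[p]}=0$. By Jacobson's formula, $X_i^{[p]}$
may therefore be computed in the matrix algebra
$\mathfrak{sl}_2(k[a,b])$ acting on $u_i,v_i$. There
$\{X_i,u_i\}=bv_i$ and $\{X_i,v_i\}=au_i$, so
$X_i^{[p]}=(ab)^{\kappa-1}X_i$. Since $[X_1,X_2]=0$,
\[
 \mu(x^{[p]})=\lambda-\lambda^p\ne0.
\]

\emph{The stabilizer.} The element $h$ acts by $2\kappa-1=0$ on the
support of $\mu$, so it stabilizes $\mu$.

Give $a,b$ weight zero, give $v_3,v_4,t$ weight two, and give the other
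variables weight one. Then $\ad x$ preserves weights, and $\mu$ is
supported in weight two. It suffices to evaluate $\mu$ on $[x,fg]$,
where $f$ is a polynomial in $a,b$, and $g$ is $v_3$, $v_4$, $t$ or a
product of two variables of weight one.

In the first three cases $[x,fg]$ is $f\partial_ax$, $f\partial_bx$ or
$-fx$. Each has the form $F(u_1,v_1)+\lambda F(u_2,v_2)$, and so is
killed by $\mu$. In the last case, $u_i^2$ or $v_i^2$ with $i\le2$ can
occur only if $g=u_iv_i$. Then $[x,fg]$ is a multiple of
$f(au_i^2+bv_i^2)$, which $\mu_i$ kills. Thus $x\in\fg^\mu$.

\emph{Negative degrees.} A nonzero $y\in\fg_{-1}$ acts on polynomials
free of $t$ by a nonzero derivation $\partial$ with constant
coefficients. Choose a variable $\xi$ with $\partial\xi\ne0$. Choose a
monomial $N$ in the support of $\mu$ whose $\xi$-exponent $e$ is
maximal. Since $e\le\kappa\le p-2$,
\[
 \mu([y,\xi N])=(e+1)(\partial\xi)\,\mu(N)\ne0.
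\]
In the Contact case, also $\mu([1,tN])=2\mu(N)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Apply Proposition~\ref{prop:criterion} to the data of
Propositions~\ref{prop:W}, \ref{prop:S} and~\ref{prop:HK}, and take
$\chi'=\mu$.
\end{proof}

\section{Characters of height two}\label{sec:universal}

The following lemma is an infinitesimal version of the construction of
Gordeev and Popov \cite{GordeevPopov}.

\begin{lemma}[Prescribed derivations]\label{lem:der}
Every restricted Lie algebra $\fa$ is isomorphic to $\Der V$ for some
finite-dimensional commutative algebra $V$, not necessarily
associative, with nonzero product.
\end{lemma}

\begin{proof}
Let $\mathcal H=u_0(\fa)^*$. The two regular actions make $\fa$ act on
this commutative algebra by derivations in two commuting ways. Let
$r_1,\dots,r_l$ be the operators given by a basis of $\fa$ in one of
these actions. A linear map commuting with all $r_i$ comes from an
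element of $u_0(\fa)$ in the other action. It is a derivation exactly
when that element is primitive, that is, lies in $\fa$.

Choose distinct $\lambda_0,\dots,\lambda_l\in k\setminus\{1,\frac12\}$.
Put $V=ke\oplus kf_1\oplus\dots\oplus kf_l\oplus\mathcal H$, and extend
the product of $\mathcal H$ commutatively by
\[
 e^2=e,\quad ef_i=\lambda_if_i,\quad f_if_j=\delta_{ij}e,\quad
 eg=\lambda_0g,\quad f_ig=r_i(g)\qquad(g\in\mathcal H).
\]
A derivation $D$ satisfies $De=2e(De)$, so $De=0$. It therefore
preserves the eigenspaces $kf_i$ and $\mathcal H$ of multiplication by
$e$. The relation $f_i^2=e$ then gives $Df_i=0$. Thus the derivations
of $V$ are the extensions by zero of the derivations of $\mathcal H$
that commute with the $r_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $V$ from Lemma~\ref{lem:der} as the span of the variables of
$\fg=W(n)$. Then
\[
 \fg_0=\mathfrak{gl}(V),\qquad \fg_1^*=\Hom(S^2V,V).
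\]
Let $\chi|_{\fg_1}$ be the product of $V$. Its stabilizer in $\fg_0$ is
$\Der V=\fa$. Let $\chi|_{\fg_0}$ extend $\psi$, and let $\chi$ vanish
in all other degrees.

By Lemma~\ref{lem:anchored}, Corollary~\ref{cor:plain} applies, with
$\fs=\fa\oplus\fg_{(1)}$ and $\fv_1=\fg_{(1)}$. It gives
$A_0\cong u_\psi(\fa)$ and $m=d(\chi)-d(\psi)$. This is the asserted
surjection, and it shows that
\[
 \nu(\chi)-d(\chi)=\nu(\psi)-d(\psi).
\]

Now let $\fa$ be the algebra \eqref{eq:three}, with $\psi(h)=0$ and
$\psi(z)=1$. If $\psi(x)=-1$, then $d(\psi)=1$, and there is a
one-dimensional module on which $h,x,z$ act by $0,0,1$. The difference
is $-1$. If $\psi(x)=0$, then $d(\psi)=0$, while $x$ is invertible and
permutes the eigenspaces of $h$ cyclically. Since
$\dim u_\psi(\fa)=p^3$, the difference is $1$. Both $\nu$ and $d$ are
additive on direct sums, so every integer occurs.
\end{proof}

\end{document}
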